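\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[thm]
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\tn}[1]{\|#1\|_{\mathbb{T}}}

\begin{document}

\title{A note on discrete oscillatory singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pierce's theorem that a discrete singular integral
twisted by a real polynomial phase $Q(n,m)$ is bounded on $\ell^p(\Z^k)$ for
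all $1<p<\infty$, uniformly in the coefficients of $Q$. The nested major/minor
decompositions of the original argument are replaced by one decomposition, in
which dyadic cubes are sorted by an arithmetic height. The proof uses the
Calder\'on--Zygmund theorem without oscillation, and a classical estimate for
Weyl sums, which we prove in full. We also record brief deductions of Pierce's
two results on twisted Radon transforms.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the discrete analogue of the oscillatory singular
integrals of Ricci and Stein \cite{RS}. On $\R^k$ these are the operators
\[ \mathcal{T}F(x)=p.v.\int_{\R^k} e(Q(x,y))K(x-y)F(y)\,dy, \]
where $e(t)=e^{2\pi i t}$, $Q$ is a real polynomial, and $K$ is a
Calder\'on--Zygmund kernel. By this we mean a function in
$C^1(\R^k\setminus\{0\})$ such that, for some constant $C_K$,
\begin{equation}\label{size}
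|K(t)|\le C_K|t|^{-k},\qquad |\nabla K(t)|\le C_K|t|^{-k-1},
\end{equation}
and
\begin{equation}\label{cancel}
\Big|\int_{a\le |t|\le b}K(t)\,dt\Big|\le C_K
\qquad\text{for all } 0<a<b<\infty.
\end{equation}
The operator $\mathcal{T}$ has $L^p$ bounds, $1<p<\infty$, that do not depend
on the coefficients of $Q$. On the lattice the problem is harder, because the
oscillation produced by a coefficient depends on its rational approximations
as well as on its size.

\subsection{Discrete oscillatory singular integrals}
For finitely supported $f:\Z^k\to\C$, let
\begin{equation}\label{T}
Tf(n)=\sum_{\substack{m\in\Z^k\\ m\ne n}} e(Q(n,m))K(n-m)f(m).
\end{equation}
The case $Q=0$ belongs to the classical theory.

\begin{letterthm}\label{CZ}
For $1<p<\infty$, the operator $f\mapsto\sum_{m\ne n}K(n-m)f(m)$ has norm at
most $C(p,k)\,C_K$ on $\ell^p(\Z^k)$.
\end{letterthm}

This is the $L^p(\R^k)$ bound for convolution with $K(t)\one_{|t|\ge1}$ (see
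Chapters I and VII of \cite{Stein}), applied to functions constant on unit
cubes. The sum and the integral differ by a kernel of size
$O(C_K(1+|n-m|)^{-k-1})$, which is summable.

For general $Q$, Stein and Wainger \cite{SW1} bounded $T$ on $\ell^2$. Pierce
\cite[Theorem 2]{Pierce} obtained the full range of exponents, and our purpose
is to give a simpler proof of her theorem.

\begin{thm}\label{main}
Let $Q$ be a real polynomial on $\R^k\times\R^k$ of degree at most $d$, and
let $1<p<\infty$. Then
\[ \|Tf\|_{\ell^p(\Z^k)}\le C(p,k,d)\,C_K\,\|f\|_{\ell^p(\Z^k)}. \]
In particular, the bound is independent of the coefficients of $Q$.
\end{thm}

We know of two earlier routes to Theorem \ref{main}. The argument of
\cite{SW1} and \cite{Pierce} descends through the degrees $d,d-1,\ldots,2$. At
each degree it divides the scales into major and minor ones, groups the major
scales by their rational approximations, and translates the operator, which
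changes the coefficients still to be treated. It needs a Weyl bound for
operators with translated phases \cite[Proposition 6]{SW1}, and it ends with
an appeal to the Ricci--Stein theorem. The second route is the recent discrete
polynomial Carleson theorem of Fragkos and Krause \cite[Corollary 1.10]{FK},
which applies because $u\mapsto Q(n,n-u)$ is a polynomial for each $n$. That
theorem is much stronger. Besides Weyl sum estimates, its proof uses a
selection of trees depending on $f$, a further stopping time construction, BMO
estimates and a good-$\la$ inequality.

Our proof treats all the coefficients at once. To each cube $I$ we attach a
number $h(I)\ge1$, its height, such that the piece of $T$ at the scale and
location of $I$ has norm $O(h(I)^{-\del})$. Two elementary facts then allow us
to sum over the dyadic cubes of height about $\la$. First, the maximal such
cubes form a Whitney family, so they can be handled one at a time. Second,
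inside a maximal cube the height is exactly constant, once $O(\log\la)$ scales
are set aside. The scales that remain add up, with a small error, to the
tensor product of a Gauss sum matrix and an operator covered by Theorem
\ref{CZ}. Thus there is no induction on operators, no Weyl bound for
translated phases, and no use of the Ricci--Stein theorem or of any
oscillatory integral. The only induction on the degree is the usual one for
scalar Weyl sums. Apart from Theorem \ref{CZ}, we quote only Riesz--Thorin
interpolation and Dirichlet's approximation theorem.

Several ingredients are borrowed. The passage from a single scale to a Weyl
sum by means of $SS^*$, and the final tensor factorization, are due to Stein
and Wainger \cite{SW1}, and were carried to $\ell^p$ in \cite{Pierce}. The
height is a localized form of the coefficient norm of Krause \cite{Krause},
who sorts scales by its size, following the Euclidean model in \cite{SW2}. The
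device of setting aside logarithmically many scales in order to make a phase
rational also appears in \cite[\S1.2]{FK}. What we add is the two facts above,
and the observation that they replace the whole inductive procedure.

\subsection{Twisted discrete Radon transforms}
The other two results of \cite{Pierce} take only a few lines, and we include
them for completeness. Given a polynomial mapping $P:\Z^k\times\Z^k\to\Z^l$,
and $Q$ as above, put
\[ R_{P,Q}f(n,n')=\sum_{m\ne0}f(n-m,n'-P(n,m))K(m)e(Q(n,m)). \]

\begin{cor}\label{quasi}
The norm of $R_{P,Q}$ on $\ell^2(\Z^k\times\Z^l)$ is at most $C\,C_K$, where
$C$ depends only on $k$ and the degrees of $P$ and $Q$.
\end{cor}

Given instead a polynomial mapping $P:\Z^k\to\Z^l$ and a real polynomial $Q$
on $\R^k$, put
\[ T_{P,Q}f(n)=\sum_{m\ne0}f(n-P(m))K(m)e(Q(m)). \]
As in \cite{Pierce}, we read bounds for this operator as \emph{a priori}
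inequalities: $K$ has bounded support, and the constants do not depend on the
support. Ionescu and Wainger \cite{IW} proved the following deep result.

\begin{letterthm}\label{IW}
For $1<p<\infty$, the norm of $T_{P,0}$ on $\ell^p(\Z^l)$ is at most
$C(p,k,\deg P)\,C_K$.
\end{letterthm}

Pierce \cite[Theorem 1]{Pierce} deduced the twisted version from it.

\begin{thm}\label{twisted}
For $1<p<\infty$, the norm of $T_{P,Q}$ on $\ell^p(\Z^l)$ is at most
$C(p,k,\deg P,\deg Q)\,C_K$.
\end{thm}

We too obtain Theorem \ref{twisted} from Theorem \ref{IW}. Neither plays any
part in the proof of Theorem \ref{main}.

Section \ref{sec_radon} contains the two short deductions. In Section
\ref{sec_main} we define the height and reduce Theorem \ref{main} to a bound
for one explicit operator, which is proved in Section \ref{sec_middle}.
Section \ref{sec_weyl} supplies a proof of the classical estimate for Weyl
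sums.

We write $[N]=\{0,\ldots,N-1\}$, and $\tn{t}$ for the distance from $t$ to
$\Z$. The norm of an operator $U$ on $\ell^p$ is $\|U\|_p$. In Sections
\ref{sec_main} and \ref{sec_middle}, all constants, including those implied by
$\lesssim$ and $O(\cdot)$, depend only on $p$, $k$ and $d$.

\section{Proofs of Corollary \ref{quasi} and Theorem \ref{twisted}}
\label{sec_radon}

The Fourier transform in $n'$ turns $R_{P,Q}$, at the frequency
$\xi\in[0,1]^l$, into the operator (\ref{T}) with phase
$Q(n,n-m)-\xi\cdot P(n,n-m)$. Theorem \ref{main} bounds this operator
uniformly in $\xi$, and Plancherel's theorem gives Corollary \ref{quasi}. This
is the deduction used in \cite{SW1} and \cite{Pierce}.

For Theorem \ref{twisted} we carry out the method of descent of \cite{Pierce}
directly on the lattice. We may assume $Q(0)=0$. Write $Q=\theta\cdot P_0$,
where $P_0(m)=(m^\al)_{1\le|\al|\le\deg Q}\in\Z^D$ and $\theta\in\R^D$. On
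$\Z^l\times\Z^D$ define $F(n,w)=f(n)e(-\theta\cdot w)\one_{|w|\le M}$. If
$|P_0|\le M_0$ on the support of $K$, then
\[ T_{(P,P_0),0}F(n,w)=e(-\theta\cdot w)\,T_{P,Q}f(n)
\qquad\text{for }|w|\le M-M_0. \]
Now apply Theorem \ref{IW} to $F$, divide by $M^{D/p}$, and let $M\to\infty$.

\section{Proof of Theorem \ref{main}}\label{sec_main}

We may assume that $C_K=1$ and $d\ge2$. Fix a smooth nonincreasing function
$\chi$ on $[0,\infty)$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.
For $M=2,4,8,\ldots$ let
\[ K_M(t)=K(t)\big(\chi(|t|/M)-\chi(2|t|/M)\big),\qquad K_M(0)=0. \]
Then $K_M$ is supported in $M/4\le|t|\le M$, and $\sum_M K_M(t)=K(t)$ for
$|t|\ge1$. Any sum of consecutive $K_M$ is a Calder\'on--Zygmund kernel with
constant $O(1)$. Indeed, it is $K$ times a cutoff
$\chi(|t|/M_1)-\chi(|t|/M_0)$. This cutoff has gradient $O(1/|t|)$, which
gives (\ref{size}), and it is an average of indicator functions of annuli,
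which gives (\ref{cancel}).

A \emph{cube} is a set $I=z+[N]^k$ with $z\in\Z^k$ and $N\ge1$. We call $z$
its corner and $N_I=N$ its side, and we let $I^*$ be the concentric cube of
side $3N$. The cube is \emph{dyadic} if $N$ is a power of $2$ and
$z\in N\Z^k$. For dyadic $I$ with $N_I\ge2$, put
\[ T_If(n)=\one_I(n)\sum_{m}e(Q(n,m))K_{N_I}(n-m)f(m). \]
Only points $m\in I^*$ contribute. Let $\D$ be the family of dyadic cubes with
$2\le N_I\le\rho$. For fixed $n$ and finitely supported $f$, we have
$Tf(n)=\sum_{I\in\D}T_If(n)$ once $\rho$ is large. By Fatou's lemma it is
therefore enough to prove
\begin{equation}\label{goal}
\Big\|\sum_{I\in\D}T_I\Big\|_p\lesssim1
\end{equation}
uniformly in $\rho$.

\subsection{The height of a cube}
For $z\in\Z^k$, expand
\[ Q(z+x,z+y)=\sum_{\ga=(\al,\be)}\theta_\ga(z)\,x^\al y^\be. \]
Call $\ga$ \emph{mixed} if $\al\ne0$ and $\be\ne0$; in that case $|\ga|\ge2$.
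For a cube $I$ define
\[ \om_I(Q)=\max_{z\in I}\ \max_{\ga\text{ mixed}}
N_I^{|\ga|}\tn{\theta_\ga(z)}. \]
Note that $\om_I(Q_1\pm Q_2)\le\om_I(Q_1)+\om_I(Q_2)$, and that $\om_I$
vanishes on polynomials in $n$ alone or in $m$ alone. The \emph{height} of $I$
is
\[ h(I)=h_Q(I)=\min_{q=1,2,\ldots}\ \max\big(q,\ \om_I(qQ)\big). \]

\begin{lemma}\label{height}
The following hold for all real polynomials of degree at most $d$.
\begin{enumerate}
\item[(a)] Suppose that $\tn{\theta_\ga(z)}\le XN^{-|\ga|}$ for one point
$z\in\Z^k$ and all mixed $\ga$. If $N_I\le N$ and $I\subset z+[-4N,4N]^k$,
then $\om_I(Q)\lesssim(N_I/N)^2X$.
\item[(b)] We have $h(I)\le h(J)$ if $I\subset J$. The same is true if $I^*$
meets $J^*$ and $N_I\le c_0N_J$, where $0<c_0\le1$ is a constant.
\item[(c)] Suppose that the mixed coefficients of a polynomial $A$ at some
point $z\in\Z^k$ are rational, with least common denominator $q$. Then for
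every cube $I$,
\[ \om_I(qA)=0,\qquad \om_I(q'A)\ge N_I^2/q\quad\text{for }1\le q'<q. \]
\end{enumerate}
\end{lemma}

All three parts come from the binomial identity
\begin{equation}\label{taylor}
\theta_\ga(z+w)=\sum_{\ga'\ge\ga}\binom{\ga'}{\ga}(w,w)^{\ga'-\ga}\,
\theta_{\ga'}(z),\qquad w\in\Z^k.
\end{equation}
The multipliers here are integers, and if $\ga$ is mixed then so is every
$\ga'\ge\ga$. In (a), it follows that
$\tn{\theta_\ga(z+w)}\lesssim XN^{-|\ga|}$ for $z+w\in I$, and we use
$|\ga|\ge2$. In (b), we have $\om_I(qQ)\le\om_J(qQ)$ for every $q$. This is
immediate when $I\subset J$. In the other case it follows, for small $c_0$,
from (a) applied to $qQ$ at the corner of $J$, with $N=N_J$. In (c), the
identity (\ref{taylor}), used in both directions, shows that the least common
denominator equals $q$ at every point of $\Z^k$. So at every point the mixed
coefficients of $qA$ are integers, while some mixed coefficient of $q'A$ lies
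in $q^{-1}\Z\setminus\Z$. This proves the lemma.

\subsection{Bound for a single cube}
We use Weyl's inequality in the following well-known form; see
\cite[\S4]{GT} for one variable, and \cite{Tao} or \cite{Krause} for several.
A proof is given in Section \ref{sec_weyl}.

\begin{lemma}[Weyl sums]\label{weyl}
Let $W(x)=\sum_{|\ga|\le d}\xi_\ga x^\ga$ be a real polynomial in $\nu$
variables, and let $\Phi:[N]^\nu\to\C$ satisfy $|\Phi|\le1$ and
$|\Phi(x)-\Phi(y)|\le|x-y|/N$. Suppose that $0<\eta\le1$ and
\[ \Big|\sum_{x\in[N]^\nu}e(W(x))\Phi(x)\Big|\ge\eta N^\nu. \]
Then, with $C=C(\nu,d)$, there is a positive integer $q\le C\eta^{-C}$ such
that $\tn{q\xi_\ga}\le C\eta^{-C}N^{-|\ga|}$ for all $\ga\ne0$.
\end{lemma}

The next proposition will serve both for the operators $T_I$ and for the
Gauss sum matrix.

\begin{prop}\label{single}
Let $I$ be a cube of side $N$, and let $\varphi\in C^1(\R^k)$ satisfy
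$|\varphi|\le1$ and $|\nabla\varphi|\le1/N$. Then the operator on $\ell^p(I)$
given by
\[ Sf(n)=N^{-k}\sum_{m\in I}e(Q(n,m))\varphi(n-m)f(m) \]
satisfies $\|S\|_p\lesssim h_Q(I)^{-\del}$, where $\del=\del(p,k,d)\in(0,1]$.
\end{prop}

Since $\|S\|_1\le1$ and $\|S\|_\infty\le1$, interpolation reduces this to
$p=2$. Let $z$ be the corner of $I$, write $Q_z(x,y)=Q(z+x,z+y)$, and put
$\eta=\|S\|_2^4\le1$, which we may assume is positive. Then
\[ \eta\le\operatorname{tr}(SS^*SS^*)
=N^{-4k}\sum_{x,y,x',y'\in[N]^k}e(W)\,\Phi, \]
where
\begin{align*}
W&=Q_z(x,y)-Q_z(x',y)+Q_z(x',y')-Q_z(x,y'),\\
\Phi&=\varphi(x-y)\,\overline{\varphi(x'-y)}\,\varphi(x'-y')\,
\overline{\varphi(x-y')}.
\end{align*}
If $\ga=(\al,\be)$ is mixed, the monomial $x^\al y^\be$ occurs only in the
first term of $W$, so its coefficient is exactly $\theta_\ga(z)$. Lemma
\ref{weyl}, with $\nu=4k$ and weight $\Phi/8$, gives $q\lesssim\eta^{-C}$ with
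$\tn{q\theta_\ga(z)}\lesssim\eta^{-C}N^{-|\ga|}$ for all mixed $\ga$. Lemma
\ref{height}(a), applied to $qQ$, now yields $h_Q(I)\lesssim\eta^{-C}$, which
proves the proposition.

For $I\in\D$, apply Proposition \ref{single} on $I^*$, with $\varphi$ a small
constant multiple of $N_I^kK_{N_I}$. Since $h(I^*)\ge h(I)$, we obtain
\begin{equation}\label{TI}
\|T_I\|_p\lesssim h(I)^{-\del}.
\end{equation}

\subsection{Decomposition by height}
Partition $\D$ into the families
\[ \D_\la=\{I\in\D:\ \la/2\le h(I)<\la\},\qquad \la=2,4,8,\ldots. \]
We shall prove that
\begin{equation}\label{level}
\Big\|\sum_{I\in\D_\la}T_I\Big\|_p\lesssim\la^{-\del}\log\la,
\end{equation}
which gives (\ref{goal}) on summing over $\la$.

Operators at different locations are added as follows. Suppose that $J$ runs
over disjoint cubes, that each point lies in $O(1)$ of the cubes $J^*$, and
that $U_Jf=\one_JU_J(\one_{J^*}f)$. Then
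\begin{equation}\label{local}
\Big\|\sum_JU_Jf\Big\|_{\ell^p}^p
\le\sum_J\|U_J\|_p^p\,\|f\|_{\ell^p(J^*)}^p
\lesssim\sup_J\|U_J\|_p^p\ \|f\|_{\ell^p}^p.
\end{equation}
Dyadic cubes of a fixed side satisfy these conditions. So do the cubes of
$\D_\la$ that are maximal under inclusion: they are disjoint, and we have the
following.

\begin{lemma}[Whitney property]\label{whitney}
Each point of $\Z^k$ lies in $J^*$ for only $O(1)$ maximal cubes $J$ of
$\D_\la$.
\end{lemma}

Indeed, suppose that $J$ and $J'$ are maximal, that $J^*$ meets $(J')^*$, and
that $2N_{J'}\le c_0N_J$. The dyadic parent $I$ of $J'$ belongs to $\D$, and
$I^*$ meets $J^*$. The two cases of Lemma \ref{height}(b) give
\[ \la/2\le h(J')\le h(I)\le h(J)<\la. \]
Thus $I\in\D_\la$, contrary to the maximality of $J'$. It follows that the
maximal cubes $J$ for which $J^*$ contains a given point have $O(1)$ different
sides. At most $3^k$ of them have any one side, and the lemma is proved.

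Every cube of $\D_\la$ lies in exactly one maximal cube. By (\ref{local}), the
bound (\ref{level}) therefore reduces to
\begin{equation}\label{tree}
\Big\|\sum_{I\in\D_\la,\ I\subset J}T_I\Big\|_p\lesssim\la^{-\del}\log\la
\qquad\text{for each }J\in\D_\la.
\end{equation}

\subsection{The middle cubes}
Fix $J\in\D_\la$, with corner $z$ and side $N$. Call a dyadic cube
$I\subset J$ a \emph{middle cube} if
\begin{equation}\label{middle}
\la^2\le N_I\le c_1N/\la^2,
\end{equation}
where the constant $0<c_1\le1$ is chosen below. The other dyadic subcubes of
$J$ have $O(\log\la)$ different sides. By (\ref{TI}) and (\ref{local}), the
cubes of any one side contribute $O(\la^{-\del})$ to (\ref{tree}). So only the
middle cubes remain.

Since $h(J)<\la$, there is a positive integer $q_0<\la$ with
$\om_J(q_0Q)<\la$. For each mixed $\ga$ with $|\ga|\le d$ we may then write
\begin{equation}\label{approx}
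\theta_\ga(z)=\frac{a_\ga}{q_0}+b_\ga,\qquad a_\ga\in\Z,\quad
|b_\ga|\le\la N^{-|\ga|}.
\end{equation}
Accordingly
\begin{equation}\label{split}
Q(n,m)=A(n,m)+B(n,m)+u(n)+v(m),
\end{equation}
where $u$ and $v$ are real polynomials and
\[ A(n,m)=\sum_{\ga\text{ mixed}}\frac{a_\ga}{q_0}(n-z,m-z)^\ga,\qquad
B(n,m)=\sum_{\ga\text{ mixed}}b_\ga(n-z,m-z)^\ga. \]
Let $q$ be the least common denominator of the fractions $a_\ga/q_0$, so that
$q<\la$.

\begin{lemma}[Constant height]\label{constant}
Every middle cube $I$ has $h(I)=q$.
\end{lemma}

To see this, let $1\le q'\le q$. By (\ref{approx}) and Lemma \ref{height}(a),
\[ \om_I(q'B)\lesssim(N_I/N)^2\la^2\le c_1^2, \]
and we fix $c_1$ so small that $\om_I(q'B)\le1$. Lemma \ref{height}(c) now
gives $\om_I(qQ)\le1$, and
\[ \om_I(q'Q)\ge N_I^2/q-1\ge\la^3-1\ge q\qquad\text{for }q'<q. \]
Hence $\max(q',\om_I(q'Q))$ is at least $q$ for every positive integer $q'$,
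with equality at $q'=q$. This proves the lemma.

Consequently either no middle cube belongs to $\D_\la$, and (\ref{tree}) is
proved, or they all do and $q\ge\la/2$. In the second case their total
contribution is the operator
\[ Vf(n)=\one_J(n)\sum_{m\in J^*}e(Q(n,m))L(n-m)f(m),\qquad
L=\sum_{\la^2\le M\le c_1N/\la^2}K_M. \]
It remains to show that $\|V\|_p\lesssim\la^{-\del}$ when $\la/2\le q<\la$.

\section{Bounding the middle operator}\label{sec_middle}

The function $L$ is a Calder\'on--Zygmund kernel with constant $O(1)$,
supported in $\la^2/4\le|t|\le N/\la^2$. Dividing the kernel of $V$ by the
unimodular factors $e(u(n)+B(n,n))$ and $e(v(m))$ does not change its norm. By
(\ref{split}), we may thus take the kernel to be
\begin{equation}\label{kernel}
e(A(n,m))\,e\big(B(n,m)-B(n,n)\big)\,L(n-m),\qquad n\in J,\ m\in J^*.
\end{equation}
Write $n=q\bar n+r$ and $m=q\bar m+s$, with $r,s\in[q]^k$. Since $qA$ has
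integer coefficients, $e(A(n,m))=e(A(r,s))$. We compare (\ref{kernel}) with
\begin{equation}\label{model}
e(A(r,s))\,L(q(\bar n-\bar m)).
\end{equation}

\subsection{The error term}
By (\ref{approx}), $|\nabla B|\lesssim\la/N$ on the convex hull of
$J^*\times J^*$, so $|B(n,m)-B(n,n)|\lesssim\la|n-m|/N$. Also
$|\nabla L(t)|\lesssim(\la^2+|t|)^{-k-1}$ on all of $\R^k$, and $n-m$ differs
from $q(\bar n-\bar m)$ by $r-s=O(\la)$. Hence on $J\times J^*$ the kernels
(\ref{kernel}) and (\ref{model}) differ by $O(E(n-m))$, where
\[ E(t)=\frac{\la}{N}\,|t|^{1-k}\,\one_{0<|t|\le N/\la^2}
+\frac{\la}{(\la^2+|t|)^{k+1}}. \]
Each of the two terms has sum $O(1/\la)$ over $t\in\Z^k$. By Young's
inequality, the difference of the two operators has norm $O(1/\la)$.

\subsection{The product operator}
Removing the restrictions $n\in J$ and $m\in J^*$ cannot decrease the norm of
the operator with kernel (\ref{model}). It then becomes
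\[ V^\sharp f(q\bar n+r)=q^{-k}\sum_{s\in[q]^k}e(A(r,s))\,g(\bar n,s), \]
where
\[ g(\bar n,s)=\sum_{\bar m\in\Z^k}q^kL(q(\bar n-\bar m))\,f(q\bar m+s). \]
Conditions (\ref{size}) and (\ref{cancel}) are unchanged by the dilation
$L\mapsto q^kL(q\,\cdot)$, and $L(0)=0$. So Theorem \ref{CZ}, applied for each
$s$, gives $\|g\|_{\ell^p}\lesssim\|f\|_{\ell^p}$.

On the cube $I=[q]^k$, Lemma \ref{height}(c) gives $\om_I(q'A)\ge q$ for
$1\le q'<q$, so that $h_A(I)\ge q$. Proposition \ref{single}, with phase $A$
and $\varphi=1$, applied for each $\bar n$, therefore gives
$\|V^\sharp f\|_{\ell^p}\lesssim q^{-\del}\|g\|_{\ell^p}$. Altogether,
\[ \|V\|_p\lesssim q^{-\del}+\la^{-1}\lesssim\la^{-\del}. \]
This establishes (\ref{tree}), hence (\ref{level}) and (\ref{goal}), and with
them Theorem \ref{main}.

\section{Proof of Lemma \ref{weyl}}\label{sec_weyl}

The argument in this section is standard (compare \cite{GT} and \cite{Tao}),
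and is included to make the note self-contained. It combines Weyl differencing
with the following fact, which goes back to Vinogradov.

\begin{lemma}\label{vino}
Let $\xi\in\R$ and $0<\ep\le\sigma/24$. Suppose that $\tn{t\xi}\le\ep$ for at
least $\sigma N$ integers $t\in\{1,\ldots,N\}$. Then there is a positive
integer $q\le2/\sigma$ with $\tn{q\xi}\le2\ep/(\sigma N)$.
\end{lemma}

By Dirichlet's theorem, $\xi=a/q+b$ with $(a,q)=1$, $1\le q\le2N$ and
$|b|\le1/(2Nq)$. Let $t$ be one of the given integers, so that
$|tb|\le1/(2q)$. If $q\nmid t$, then $\tn{ta/q}\ge1/q$, and therefore
$0<\tn{ta/q}\le2\tn{t\xi}\le2\ep$. This confines $t$ to at most $4\ep q$
residue classes modulo $q$. Each has at most $N/q+1\le3N/q$ members in
$\{1,\ldots,N\}$, which accounts for at most $12\ep N\le\sigma N/2$ values of
$t$. So at least $\sigma N/2$ of the given integers are multiples of $q$. It
follows that $q\le2/\sigma$, and that the largest of these multiples satisfies
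$t\ge q\sigma N/2$. For this $t$ we have $t|b|=\tn{t\xi}\le\ep$, whence
$\tn{q\xi}\le q|b|\le2\ep/(\sigma N)$. This proves Lemma \ref{vino}.

We turn to Lemma \ref{weyl}. Constants now depend only on $\nu$ and $d$, and
we write $X\preceq Y$, or $Y\succeq X$, for $X\le C\eta^{-C}Y$. If
$N\preceq1$, the conclusion holds with $q=1$. We may therefore assume that $N$
exceeds each of the finitely many quantities $C\eta^{-C}$ that arise below.

\subsection{The coefficients of top degree}
Let $|\ga|=d\ge1$, and write $x^\ga=x_{i_1}\cdots x_{i_d}$. If $F$ is
supported in $[N]^\nu$ and $\mathbf{e}_i$ is the $i$-th coordinate vector, the
Cauchy--Schwarz inequality in the variables other than $x_i$ gives
\[ \Big|N^{-\nu}\sum_xF(x)\Big|^2\le\frac1N\sum_{|t|<N}
\Big|N^{-\nu}\sum_xF(x+t\mathbf{e}_i)\overline{F(x)}\Big|. \]
Starting from $F=e(W)\Phi$, extended by zero, apply this with
$i=i_1,\ldots,i_{d-1}$ in turn, using Cauchy--Schwarz in the shifts already
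introduced. For fixed shifts $t_1,\ldots,t_{d-1}$, the final sum in $x$ runs
over a box. Its weight is bounded by $1$ and has Lipschitz constant $O(1/N)$.
Its phase is affine in $x$, and the coefficient of $x_{i_d}$ is
$\ga!\,\xi_\ga t_1\cdots t_{d-1}$. Summing by parts in $x_{i_d}$, we find
\[ \eta^{2^{d-1}}\lesssim N^{1-d}\sum_{|t_1|,\ldots,|t_{d-1}|<N}
\min\Big(1,\ \frac{1}{N\tn{\ga!\,\xi_\ga t_1\cdots t_{d-1}}}\Big). \]
The terms in which some $t_i$ vanishes contribute $O(1/N)$ and can be
discarded, and the signs of the $t_i$ are immaterial. So the following
statement holds for $j=d-1$, with $q=\ga!$.
\begin{quote}
$(*)_j$\quad There is a positive integer $q\preceq1$ such that
$\tn{q\xi_\ga t_1\cdots t_j}\preceq N^{j-d}$ for $\succeq N^j$ tuples
$(t_1,\ldots,t_j)\in\{1,\ldots,N\}^j$.
\end{quote}

Suppose that $(*)_j$ holds, with $1\le j\le d-1$. Then there are
$\succeq N^{j-1}$ tuples $(t_1,\ldots,t_{j-1})$, each of which admits
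$\succeq N$ values of $t_j$. For each of them, Lemma \ref{vino} applies to
$\xi=q\xi_\ga t_1\cdots t_{j-1}$, with $\sigma\succeq1$ and
$\ep\preceq N^{j-d}\le1/N$; the condition $\ep\le\sigma/24$ holds because $N$
is large. It provides $q'\preceq1$ with $\tn{q'\xi}\preceq N^{j-1-d}$. By the
pigeonhole principle, one value of $q'$ serves for $\succeq N^{j-1}$ tuples,
and this is $(*)_{j-1}$.

We arrive at $(*)_0$, which says that $\tn{q\xi_\ga}\preceq N^{-d}$.
Multiplying together the integers found for the different $\ga$, we obtain a
single $q\preceq1$ that works for all $|\ga|=d$. When $d=1$ this is the whole
lemma.

\subsection{The remaining coefficients}
Let $d\ge2$, and assume the lemma in degree $d-1$. With $q$ as just found,
write $W=W_0+W_1+W_2$, where $\deg W_0\le d-1$, the polynomial $qW_1$ has
integer coefficients, and $W_2$ is homogeneous of degree $d$ with coefficients
of size $\preceq N^{-d}$. The function $e(W_1)$ has period $q$ in each
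variable. It is therefore a linear combination of the $q^\nu$ characters
$e(a\cdot x/q)$, $a\in[q]^\nu$, with coefficients of modulus at most $1$.
Hence for some $a$,
\[ \Big|\sum_{x\in[N]^\nu}e\big(W_0(x)+a\cdot x/q\big)\,e(W_2(x))\Phi(x)\Big|
\ge\eta q^{-\nu}N^\nu. \]
The weight $e(W_2)\Phi$ has Lipschitz constant $\preceq1/N$ on $[N]^\nu$, so
it satisfies the hypotheses of the lemma after division by a number
$\preceq1$. The case of degree $d-1$ gives an integer $q'\preceq1$ that works
for the polynomial $W_0(x)+a\cdot x/q$. Then $qq'$ works for every nonconstant
coefficient of $W$, and Lemma \ref{weyl} is proved.

\end{document}
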